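\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[An integral test for equations with jump noise]
{An integral test for stochastic evolution equations driven by compensated Poisson random measures in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\le p<2$ and let $L$ be a Hilbert space valued pure jump L\'evy process with bounded jumps, of Blumenthal--Getoor index less than $2$ if $p=1$. We consider the equation
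\[
\mathrm du(t)=\big(Au(t)+F(u(t))\big)\dd t+G(u(t-))\dd L(t),
\]
where $A$ generates an analytic semigroup and $F$, $G$ are Lipschitz. We prove that all such equations are well posed in all separable Banach spaces of martingale type $p$ if and only if
\[
\int_0^1\frac{\mathrm dt}{\E|L(t)|^p}=\infty .
\]
If the integral converges, then uniqueness fails, with $A=0$, in every space containing the spaces $\ell_p^n$ uniformly. For $\alpha$-stable small jumps, well-posedness in $L^p$ therefore holds exactly when $\alpha\le p$, and Cauchy noise is admissible in every separable Banach space. With $p=1$, the same test decides whether all Lipschitz equations in a Hilbert space have stochastic flows. The proofs use a maximal inequality for stochastic convolutions that requires neither contractivity of the semigroup nor $p$-integrability of the L\'evy measure.
\end{abstract}

\maketitle

\section{Introduction}

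Maximal inequalities for stochastic convolutions are proved, in large part, in order to solve nonlinear equations. For jump noise in Banach spaces this programme rests on the notion of martingale type $p$. Brze\'zniak and Hausenblas \cite{BH} developed the integral with respect to a compensated Poisson random measure in such spaces. Zhu, Brze\'zniak and Hausenblas \cite{ZBH} proved a maximal inequality and the c\`adl\`ag property for contraction semigroups, assuming that a power of the norm is of class $C^2$. This was extended to all $2$-smooth spaces by Zhu, Brze\'zniak and Liu \cite{ZBL}. Two-sided estimates for $L^p$-valued integrals are due to Dirksen \cite{D}, see also \cite{DMN}. For Wiener noise, Veraar and van Winden \cite{VW} recently showed that the maximal inequality can fail for an analytic semigroup on a Hilbert space.

Consider now the equation
\begin{equation}\label{SEE}
\mathrm du(t)=\big(Au(t)+F(u(t))\big)\dd t+G(u(t-))\dd L(t),\quad t\in[0,1],\qquad u(0)=u_0,
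\end{equation}
in a Banach space $E$ of martingale type $p$. Here $L$ is a pure jump L\'evy process in a Hilbert space $U$, with L\'evy measure $\nu$, and $F:E\to E$ and $G:E\to\mathcal L(U,E)$ are Lipschitz. The estimates of \cite{BH,ZBH} and the contraction principle apply when
\begin{equation}\label{classical}
\int_{|z|\le1}|z|^p\,\nu(\mathrm dz)<\infty .
\end{equation}
For $p=2$ this is no restriction. For $p<2$ it excludes $p$-stable noise, and in a general Banach space, where $p=1$, it leaves only noise of finite variation. One may ask whether some condition of this kind is really needed and, if so, which one. We answer both questions. The exact condition is the integral test
\begin{equation}\label{test}
\int_0^1\frac{\mathrm dt}{\E|L(t)|^p}=\infty .
\end{equation}

The paper is arranged as follows. Sections \ref{s:int} and \ref{s:conv} construct the stochastic integral and the stochastic convolution without assuming \eqref{classical}. Section \ref{s:max} contains the maximal inequality. Sections \ref{s:wp} and \ref{s:non} prove the two halves of our main result, which we state now. Jumps larger than $1$ are finite in number and can be inserted by interlacing, so we leave them out. Assumption \ref{a:noise} below adds nothing further when $p>1$. When $p=1$ it says that the Blumenthal--Getoor index of $L$ is less than $2$. Solutions are understood as in Definition \ref{d:sol}.

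\begin{theorem}\label{t:main}
Let $1\le p<2$ and let $L$ satisfy Assumption \ref{a:noise}.
\begin{enumerate}
\item[(i)] Suppose that \eqref{test} holds. Let $E$ be a separable Banach space of martingale type $p$ and let $A$ generate an analytic $C_0$-semigroup on $E$. Then for all Lipschitz $F$, $G$ and all $u_0\in L^p(\Omega,\mathcal F_0;E)$, equation \eqref{SEE} has a unique solution. It satisfies $\E\sup_t\|u(t)\|^p<\infty$.
\item[(ii)] Suppose that \eqref{test} fails. Let $E$ be any separable Banach space containing the spaces $\ell_p^n$ uniformly. Then there are bounded Lipschitz $F$, $G$ such that \eqref{SEE}, with $A=0$ and $u_0=0$, has two solutions with different laws. Both are adapted to the filtration of $L$.
\end{enumerate}
\end{theorem}

Both parts apply to $\ell^p$, $L^p(0,1)$ and the Schatten class $\mathcal S^p$. With $p=1$ they also apply to $c_0$ and $C[0,1]$. In each of these spaces \eqref{test} is thus necessary and sufficient. Appendix \ref{s:app} expresses the test in terms of $\nu$. For example, if $0<\alpha<2$ and
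\[
\nu(\mathrm dz)=|z|^{-1-\alpha}\log^b(e/|z|)\dd z\quad\text{on }[-1,1],
\]
then \eqref{test} holds exactly when $\alpha<p$, or $\alpha=p$ and $b\le0$. For $\alpha=p$, condition \eqref{classical} requires $b<-1$. In particular, Lipschitz equations with Cauchy noise are well posed in every separable Banach space, although the noise has infinite variation.

The case $p=1$ has a consequence for Hilbert spaces, proved in Section \ref{s:flow}. In finite dimensions, Lipschitz equations have solutions depending continuously on the initial point \cite{K}. In infinite dimensions this may fail. The classical examples use infinitely many Brownian motions \cite{Sk} or a delay \cite{M}. The next theorem identifies the L\'evy processes for which it never fails.

\begin{theorem}\label{t:flow}
Let $p=1$ and let $L$ satisfy Assumption \ref{a:noise}. Write $u(\cdot,x)$ for the solution of \eqref{SEE} with $u_0=x\in E$.
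\begin{enumerate}
\item[(i)] Suppose that \eqref{test} holds. Then for every separable Banach space $E$, every analytic $C_0$-semigroup and all Lipschitz $F$, $G$, there is a version of $u$ for which $x\mapsto u(\cdot,x)$ is almost surely continuous with respect to uniform convergence on $[0,1]$.
\item[(ii)] Suppose that \eqref{test} fails. Then there are bounded Lipschitz $F$, $G$ on $E=\ell^2$ such that \eqref{SEE} with $A=0$ has a unique solution for each $x$, but for every version the map $x\mapsto u(1,x)$ is almost surely discontinuous.
\end{enumerate}
\end{theorem}

\begin{remark}
Several ideas below come from elsewhere. Trading time regularity of the integrand for geometry of the space by dyadic approximation goes back to Young \cite{Y}. In spaces of martingale type $p$ it underlies L\^e's stochastic sewing lemma \cite{Le}, of which Proposition \ref{p:int} is a Sobolev variant. Optimising a free parameter to obtain an Osgood inequality is familiar from Yudovich's work \cite{Yu}. Our counterexamples are cascades over scales, like those of Davie \cite{Da} for rough equations. The pathwise uniqueness theorems of Lyons \cite{Ly}, applied to L\'evy noise by Williams \cite{W}, require $G$ to be more regular than Lipschitz and do not give Theorem \ref{t:main}.
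\end{remark}

Finally, Section \ref{s:final} shows that analyticity cannot be dropped. For the translation group on $L^p(\R)$, condition \eqref{classical} is necessary. Parabolic equations therefore admit strictly more noises than transport equations do.

\section{Stochastic integral}\label{s:int}

Fix $p\in[1,2)$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\PP)$ satisfying the usual conditions. Let $(U,|\cdot|)$ be a real separable Hilbert space. Let $N$ be a Poisson random measure on $\R_+\times U$ with intensity $\mathrm dt\otimes\nu$, adapted and with increments independent of the past. We put
\[
L(t)=\int_0^t\!\!\int_U z\,\tilde N(\mathrm ds,\mathrm dz),\qquad
\varphi(t)=\E|L(t)|^p,\qquad m(t)=\varphi(t)/t ,
\]
where $\tilde N$ is the compensated measure. By $L^\eps$ we denote the same integral taken over $\{|z|>\eps\}$.

\begin{assumption}\label{a:noise}
The measure $\nu\ne0$ is carried by $\{0<|z|\le1\}$, and
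\[
v:=\int_U|z|^\beta\,\nu(\mathrm dz)<\infty\quad\text{for some }\beta\in(p,2]\text{ with }\beta<2p .
\]
\end{assumption}

If $p>1$ one can take $\beta=2$. We write $\theta=p/\beta\in(\frac12,1)$ and $\kappa=\theta-\frac12$.

In Sections \ref{s:int}--\ref{s:wp}, $E$ is a real separable Banach space of martingale type $p$. This means that $\E\|\sum d_i\|^p\le C\sum\E\|d_i\|^p$ for all finite $E$-valued martingale difference sequences. Every Banach space has martingale type $1$, and $U$ has every martingale type in $[1,2]$, see \cite{P}.

The function $\varphi$ is continuous and increasing. The martingale type of $U$ gives $\E|L(t)|^\beta\le Cvt$ and $\varphi(nt)\le Cn\varphi(t)$. Hence
\begin{equation}\label{phi}
\varphi(t)\le C(vt)^\theta,\qquad m(t)\le Cm(s)\quad(0<s\le t).
\end{equation}
In particular $m$ is bounded away from zero on $(0,1]$. By Jensen's inequality, adding an independent centred variable does not decrease a $p$-th moment. So restricting $\nu$ to a subset does not increase $\varphi$. Symmetrisation and L\'evy's inequality show that
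\begin{equation}\label{levy}
\E\sup_{s\le t}\|X(s)\|^p\le 2^{p+1}\E\|X(t)\|^p
\end{equation}
for every centred c\`adl\`ag process $X$ with independent increments.

For a function or process $f$ on $\R$ with values in a Banach space, put
\begin{gather*}
\|f\|_p^p=\E\int_\R\|f(s)\|^p\dd s,\qquad
\omega_f(r)=\E\int_\R\|f(s+r)-f(s)\|^p\dd s,\\
[f]^p=\int_0^\infty\omega_f(r)\,r^{-3/2}\dd r,\qquad
\|f\|_*^p=[f]^p+\sup_s\E\|f(s)\|^p .
\end{gather*}
Thus $[f]$ is the seminorm of $L^p(\Omega;W^{1/(2p),p}(\R))$. Functions on $[0,1]$ are extended by zero in these expressions, and then $\|f\|_p\le[f]$.

An \emph{integrand} is a predictable, strongly measurable, $\mathcal L(U,E)$-valued process $H$ which vanishes outside $(0,1]$. If $\nu$ is finite, then $M_H(t)=\int_0^tH\dd L$ is defined pathwise and has finite total variation. The scalar $L^p$-estimate for Poisson integrals gives
\begin{equation}\label{crude}
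\E\Var(M_H)^p\le C_\nu\|H\|_p^p .
\end{equation}
The same holds for processes supported in $(0,3]$. We write $I(H)=M_H(\infty)$.

A \emph{step process of mesh $h$} is one which equals an $\mathcal F_{ih}$-measurable variable $H_i$ on each interval $(ih,(i+1)h]$. For such a process, martingale type $p$ yields
\begin{equation}\label{step}
\E\|I(H)\|^p\le C\varphi(h)\sum_i\E\|H_i\|^p=Cm(h)\|H\|_p^p .
\end{equation}
Given an integrand $H$ with $[H]<\infty$, let $H^h$ be the step process whose value on $(ih,(i+1)h]$ is the average of $H$ over $((i-1)h,ih]$. By Jensen's inequality,
\begin{equation}\label{approx}
\|H^h\|_p\le\|H\|_p,\qquad
\|H-H^h\|_p^p\le\frac1h\int_0^{2h}\omega_H(r)\dd r\le Ch^{1/2}[H]^p .
\end{equation}

\begin{proposition}\label{p:int}
Let $H$ be an integrand with $[H]<\infty$. Then $I(H):=\lim_{\eps\to0}\int H\dd L^\eps$ exists in $L^p(\Omega;E)$, and
\begin{equation}\label{int}
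\E\|I(H)\|^p\le Cm(h)\|H\|_p^p+Cv^\theta h^\kappa[H]^p,\qquad 0<h\le1 .
\end{equation}
The constant depends only on $p$, $\beta$ and $E$.
\end{proposition}

\begin{proof}
Suppose first that $\nu$ is finite, and put $h_j=2^{-j}h$. By \eqref{crude} and \eqref{approx},
\[
I(H)=I(H^h)+\sum_{j\ge0}I(H^{h_{j+1}}-H^{h_j})\quad\text{in }L^p(\Omega;E).
\]
The first term is estimated by \eqref{step}. By \eqref{step}, \eqref{phi} and \eqref{approx}, the $j$-th term of the series has $p$-th moment at most $Cv^\theta h_j^{\theta-1}h_j^{1/2}[H]^p=Cv^\theta h_j^\kappa[H]^p$. Minkowski's inequality gives \eqref{int}.

For general $\nu$, apply this with $h=1$ to the restriction of $\nu$ to $\{\eps'<|z|\le\eps\}$. Its $\beta$-th moment is at most
\[
v(\eps):=\int_{|z|\le\eps}|z|^\beta\,\nu(\mathrm dz),
\]
which tends to $0$ with $\eps$. So the limit exists, and \eqref{int} passes to the limit.
\end{proof}

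\section{Stochastic convolution}\label{s:conv}

\begin{assumption}\label{a:sg}
The operator $A$ generates an analytic $C_0$-semigroup $S$ on $E$. In particular,
\begin{equation}\label{analytic}
\sup_{0<t\le1}\big(\|S(t)\|+t\|AS(t)\|\big)<\infty .
\end{equation}
\end{assumption}

Put $\bar S=1_{[0,1]}S$. Fix $\sigma\in(\frac32-\theta,1)$ and let $\gamma=\theta+\sigma-1$, so that $\frac12<\gamma<\sigma$. By \eqref{analytic} we have $\|S(s+r)-S(s)\|\le C\min(1,r/s)$ whenever $0<s<s+r\le1$. Therefore
\begin{equation}\label{kernel}
\omega_{\bar S}(r)\le Cr^\sigma\quad(r>0),\qquad[\bar S]<\infty .
\end{equation}
For an integrand $H$ with $\|H\|_*<\infty$ we define the stochastic convolution by
\[
w(t)=I\big(\bar S(t-\cdot)H\big),\qquad t\in\R .
\]
For $t\in[0,1]$ this is $\int_0^tS(t-s)H(s)\dd L(s)$.

\begin{lemma}\label{l:conv}
The process $w$ is well defined. For $t\in[0,1]$ and $h,r\in(0,1]$,
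\begin{align}
\E\|w(t)\|^p&\le Cm(h)\,\E\int_0^t\|H(s)\|^p\dd s+Ch^\kappa\|H\|_*^p,\label{fixed}\\
\omega_w(r)&\le Cr^\gamma[H]^p.\label{gain}
\end{align}
The same estimates hold, with the same $C$ and $m$, when $L$ is replaced by $L^\eps$.
\end{lemma}

\begin{proof}
For an operator valued function $g$, let $K_t=g(t-\cdot)H$. Then
\begin{equation}\label{product}
K_t(s+\rho)-K_t(s)=g(t-s-\rho)\big(H(s+\rho)-H(s)\big)+\big(g(t-s-\rho)-g(t-s)\big)H(s).
\end{equation}
For $g=\bar S$ this gives $[K_t]^p\le C[H]^p+C[\bar S]^p\sup_s\E\|H(s)\|^p$. So $w$ is well defined, and \eqref{int} implies \eqref{fixed}.

Next take $g=\bar S(\cdot+r)-\bar S$, so that $w(t+r)-w(t)=I(K_t)$. By \eqref{kernel}, $\|g\|_p^p\le Cr^\sigma$ and $\omega_g(\rho)\le C\min(r,\rho)^\sigma$. Hence $[g]^p\le Cr^{\sigma-1/2}$. Fubini's theorem and \eqref{product} yield
\begin{gather*}
\int_\R\|K_t\|_p^p\dd t\le Cr^\sigma\|H\|_p^p,\\
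\int_\R[K_t]^p\dd t\le C\big(\|g\|_p^p[H]^p+[g]^p\|H\|_p^p\big)\le Cr^{\sigma-1/2}[H]^p .
\end{gather*}
Now apply \eqref{int} with $h=r$, integrate in $t$, and use $m(r)\le Cr^{\theta-1}$. Both terms are bounded by $Cr^{\theta+\sigma-1}[H]^p$, which is \eqref{gain}. Truncating $\nu$ increases neither $m$ nor $v$.
\end{proof}

\section{Maximal inequality for stochastic convolution}\label{s:max}

The main result of this section is proved after three lemmas.

\begin{theorem}\label{t:max}
Suppose that Assumptions \ref{a:noise} and \ref{a:sg} hold, and let $H$ be an integrand with $\|H\|_*<\infty$. Then $w$ has a c\`adl\`ag modification on $[0,1]$, and
\begin{equation}\label{max}
\E\sup_{0\le t\le1}\|w(t)\|^p\le Cv^\theta\big(h^{-1}\|H\|_p^p+h^{\kappa/2}[H]^p\big),\qquad0<h\le1,
\end{equation}
with $C$ independent of $\nu$, $H$ and $h$.
\end{theorem}

Let $f$ be a c\`adl\`ag function on $[0,1]$ with $f(0)=0$. In the following definition only, extend $f$ by constants to $\R$. Put $J_n(t)=(t-2^{-n},t-2^{-n-1}]$, let $\osc(f;J)$ be the diameter of $f(\bar J)$, and set
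\[
\|f\|_\sharp=\sup_{t\in\R}\sum_{n\ge0}\osc(f;J_n(t)).
\]
By right continuity the supremum may be taken over rational $t$. The intervals $J_n(t)$ form a partition of $(t-1,t)$, so that
\[
\sup_t\|f(t)\|\le\|f\|_\sharp\le\Var(f).
\]

\begin{lemma}\label{l:det}
If $f$ has finite variation, then $\sup_{t\le1}\big\|\int_{(0,t]}S(t-s)\dd f(s)\big\|\le C\|f\|_\sharp$.
\end{lemma}

\begin{proof}
For $J_n(t)=(a,b]$, integration by parts gives
\[
\int_{(a,b]}S(t-s)\dd f(s)=S(t-b)\big(f(b)-f(a)\big)+\int_a^bAS(t-s)\big(f(s)-f(a)\big)\dd s .
\]
Since $t-a=2(t-b)$, the norm of this vector is at most $C\osc(f;J_n(t))$ by \eqref{analytic}. Sum over $n$ and add the jump of $f$ at $t$.
\end{proof}

\begin{lemma}\label{l:sharp}
For $0<h\le1$ we have $\E\|L(h\,\cdot)\|_\sharp^p\le C(vh)^\theta$, where $C$ depends only on $p$ and $\beta$.
\end{lemma}

\begin{proof}
We do not use the restriction on the support of $\nu$. After rescaling time and space we may therefore assume that $h=v=1$. The compensated sum of the jumps larger than $1$ has total variation with $p$-th moment at most $C$. So we may also assume that $|z|\le1$ and $\int|z|^2\dd\nu\le1$. For each $n$ write $L=L_n'+L_n''$, where $L_n'$ is the compensated sum of the jumps of size at most $2^{-n/4}$.

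We have $\E|L_n'(2^{-n})|^4\le C(2^{-2n}+2^{-n}2^{-n/2})$. Each $J_n(t)$ is covered by two dyadic intervals of length $2^{-n}$, and $[0,1]$ contains $2^n$ of these. By Doob's inequality,
\[
\E\sup_t\osc(L_n';J_n(t))^4\le C2^{-n/2}.
\]
The fourth roots of these numbers are summable.

The compensator of $L_n''$ has speed at most $2^{n/4}$, so it contributes at most $\sum_n2^{-3n/4}$. It remains to bound the sum over $n$ of the sizes of the jumps of $L_n''$ in $J_n(t)$. A jump $z$ at time $s$ occurs at most once in this sum, and only if $0<t-s<|z|^4$. Let $D_j$ be the largest number of jumps with $2^{-j-1}<|z|\le2^{-j}$ in one of the $16^j$ dyadic intervals of length $16^{-j}$. Then the sum is at most $2\sum_{j\ge0}2^{-j}D_j$, for every $t$. Each of these $16^j$ counts is a Poisson variable with mean at most $4^{1-j}$. Hence
\[
\E D_j(D_j-1)\le16^j\,(4^{1-j})^2=16 .
\]
Thus $\sum_j2^{-j}D_j$ is bounded in $L^2(\Omega)$ by an absolute constant.
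\end{proof}

\begin{lemma}\label{l:stepmax}
If $H$ is a step process of mesh $h=2^{-k}$ on $[0,1]$, then
\[
\E\|M_H\|_\sharp^p\le C(k+1)^pv^\theta h^{\theta-1}\|H\|_p^p .
\]
\end{lemma}

\begin{proof}
Let $L_i(s)=L(s\wedge(i+1)h)-L(s\wedge ih)$, so that $M_H=\sum_iH_iL_i$. The variable $X_i=\sup_t\sum_{n\ge k}\osc(L_i;J_n(t))$ is independent of $\mathcal F_{ih}$ and has the law of $\|L(h\,\cdot)\|_\sharp$. By Lemma \ref{l:sharp}, the variable $Z=\max_i\|H_i\|X_i$ satisfies
\[
\E Z^p\le\sum_i\E\|H_i\|^p\,\E X_i^p\le Cv^\theta h^{\theta-1}\|H\|_p^p .
\]
The interval $(t-h,t)$ meets at most two intervals of the grid. So the terms with $n\ge k$ contribute at most $2Z$ to $\|M_H\|_\sharp$. Each of the other $k$ terms is at most $2\max_i\|M_H(ih)\|+2Z$. Finally, $\E\max_i\|M_H(ih)\|^p\le Cm(h)\|H\|_p^p$. This follows from Doob's inequality and \eqref{step} if $p>1$, and from the triangle inequality if $p=1$. We conclude by \eqref{phi}.
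\end{proof}

\begin{proof}[Proof of Theorem \ref{t:max}]
It suffices to take $h=2^{-k}$. Let $\nu$ be finite. Use the decomposition from the proof of Proposition \ref{p:int}, restricted to $[0,1]$. By \eqref{crude} it converges for the norm $(\E\|\cdot\|_\sharp^p)^{1/p}$. Lemma \ref{l:stepmax} and \eqref{approx} give
\[
\big(\E\|M_H\|_\sharp^p\big)^{1/p}\le Cv^{\theta/p}\Big((k+1)h^{(\theta-1)/p}\|H\|_p+\sum_{j\ge k}(j+2)2^{-j\kappa/p}[H]\Big).
\]
Together with Lemma \ref{l:det} this proves \eqref{max}.

For general $\nu$, apply \eqref{max} to $L^{\eps'}-L^\eps$. Since $v(\eps)\to0$, the c\`adl\`ag convolutions driven by $L^\eps$ converge uniformly on $[0,1]$ in $L^p(\Omega)$. Their limit is the required modification, and it satisfies \eqref{max}.
\end{proof}

\section{Existence and uniqueness}\label{s:wp}

Without \eqref{classical}, the stochastic integral is available only for integrands with some time regularity. As in Young's theory, we include this regularity in the notion of solution. The definition makes sense in any separable Banach space.

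\begin{defi}\label{d:sol}
A solution of \eqref{SEE} is an adapted c\`adl\`ag process $u$ with $\|u\|_*<\infty$ such that, for each $t\in[0,1]$, almost surely
\[
u(t)=S(t)u_0+\int_0^tS(t-s)F(u(s))\dd s+\lim_{\eps\to0}\int_0^tS(t-s)G(u(s-))\dd L^\eps(s).
\]
The limit is taken in probability.
\end{defi}

\begin{remark}\label{r:classical}
Suppose that $\E\|I(K)\|^p\le C\|K\|_p^p$ for all integrands $K$, as is the case under \eqref{classical}. Then $\omega_w(r)\le C\omega_{\bar S}(r)\|H\|_p^p$. The terms containing $u_0$ and $F$ obey similar bounds, by Young's convolution inequality. So by \eqref{kernel}, a mild solution with bounded $p$-th moments automatically has $\|u\|_*<\infty$.
\end{remark}

The test \eqref{test} enters only through the following form of Osgood's lemma.

\begin{lemma}\label{l:osgood}
Assume \eqref{test}, and fix $C_0>0$. Let $\eta\in(0,1)$ and let $y\ge0$ be a bounded measurable function on $[0,1]$ such that
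\begin{equation}\label{osgood}
y(t)\le C_0\Big(m(h)\int_0^ty(s)\dd s+h^\kappa+\eta\Big)\quad\text{for all }t,h\in(0,1].
\end{equation}
Then $\int_0^1y(s)\dd s$ has a bound which is independent of $y$ and tends to $0$ as $\eta\to0$.
\end{lemma}

\begin{proof}
Put $Z(t)=\eta+\int_0^ty$. As long as $Z(t)\le1$, choose $h=Z(t)^{1/\kappa}$. Since $m$ is bounded below, we get $Z'\le C_1Z\,m(Z^{1/\kappa})$ almost everywhere. Integration and the substitution $h=Z^{1/\kappa}$ give
\[
\kappa\int_{\eta^{1/\kappa}}^{(Z(1)\wedge1)^{1/\kappa}}\frac{\mathrm dh}{\varphi(h)}\le C_1 .
\]
By \eqref{test}, the upper limit must tend to $0$ with the lower one. For $\eta$ bounded away from $0$, Gronwall's lemma with $h=1$ provides a bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Write $u_-$ for the process of left limits. Since $G$ is Lipschitz, $\|G(u_-)\|_*\le C(1+\|u\|_*)$.

\textbf{Step 1. Uniqueness.} Let $u$ and $\tilde u$ be solutions, and let $y(t)=\E\|u(t)-\tilde u(t)\|^p$. Apply \eqref{fixed} to $H=G(u_-)-G(\tilde u_-)$, for which $\|H\|_*<\infty$. We obtain \eqref{osgood} for every $\eta>0$, with $C_0$ independent of $\eta$. Hence $y=0$ almost everywhere. Then $y=0$ everywhere, by \eqref{osgood} as $h,\eta\to0$. The two c\`adl\`ag processes are thus indistinguishable.

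\textbf{Step 2. Uniform bounds.} Let $u^\eps$ be the solution driven by $L^\eps$. It exists by the contraction principle, \eqref{crude} and Lemma \ref{l:det}, and $\E\sup_t\|u^\eps(t)\|^p<\infty$. By Remark \ref{r:classical}, $[u^\eps]<\infty$. We claim that
\begin{equation}\label{uniform}
\sup_\eps\|u^\eps\|_*<\infty .
\end{equation}
In this step we write $u=u^\eps$. The constants may depend on $\E\|u_0\|^p$, but not on $\eps$. For $t\in[0,1]$ put
\[
Y(t)=\sup_{s\le t}\E\|u(s)\|^p,\qquad B(t)=[1_{[0,t]}u]^p<\infty,\qquad H=1_{(0,t]}G(u_-).
\]
Then $[H]^p\le C(1+B(t))$. On $[0,t]$ the process $u$ coincides with
\[
\bar Su_0+\bar S*\big(1_{[0,t]}F(u)\big)+w,
\]
where $w$ is the stochastic convolution of $H$ with respect to $L^\eps$. The first two terms have modulus $\omega(r)\le Cr^\sigma(1+Y(t))$, by \eqref{kernel} and Young's inequality. The third is controlled by \eqref{gain}. Cutting off at $0$ and $t$ adds at most $2rY(t)$. Thus
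\[
\omega_{1_{[0,t]}u}(r)\le Cr^\gamma\big(1+Y(t)+B(t)\big),\qquad r\le1 .
\]
Use this for $r\le r_0$, and the trivial bound $2^pY(t)$ for $r>r_0$. We get
\[
B(t)\le Cr_0^{\gamma-1/2}\big(1+Y(t)+B(t)\big)+Cr_0^{-1/2}Y(t).
\]
Since $\gamma>\frac12$, a small $r_0$ gives $B(t)\le C(1+Y(t))$. Inserting this in \eqref{fixed}, we find
\[
Y(t)\le C+Cm(h)\int_0^t(1+Y(s))\dd s+Ch^\kappa(1+Y(t)).
\]
Fix $h$ with $Ch^\kappa\le\frac12$ and apply Gronwall's lemma. This proves \eqref{uniform}.

\textbf{Step 3. Convergence.} Let $\eps'<\eps$ and $y(t)=\E\|u^\eps(t)-u^{\eps'}(t)\|^p$. The stochastic part of $u^\eps-u^{\eps'}$ equals
\[
\int_0^tS(t-s)\big(G(u_-^\eps)-G(u_-^{\eps'})\big)\dd L^\eps
+\int_0^tS(t-s)G(u_-^{\eps'})\dd(L^\eps-L^{\eps'}).
\]
By \eqref{max} and \eqref{uniform}, the supremum of the second term has $p$-th moment at most $Cv(\eps)^\theta$. Applying \eqref{fixed} to the first term, we obtain \eqref{osgood} with $\eta=v(\eps)^\theta+\eps$ for small $\eps$. So $\int_0^1y\to0$ as $\eps\to0$, uniformly in $\eps'$. Applying \eqref{max} to the first term instead gives
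\[
\E\sup_t\|u^\eps(t)-u^{\eps'}(t)\|^p\le C\Big(h^{-1}\int_0^1y(s)\dd s+h^{\kappa/2}+v(\eps)^\theta\Big).
\]
Let $\eps\to0$ and then $h\to0$. It follows that
\begin{equation}\label{cauchy}
\lim_{\eps,\eps'\to0}\E\sup_t\|u^\eps(t)-u^{\eps'}(t)\|^p=0 .
\end{equation}
The limit $u$ is adapted and c\`adl\`ag, and $\|u\|_*<\infty$ by Fatou's lemma. By \eqref{max} once more, the convolution of $G(u^\eps_-)-G(u_-)$ with respect to $L^\eps$ tends to $0$. Therefore $u$ is a solution.
\end{proof}

\section{Non-uniqueness}\label{s:non}

In this section $\int_0^1\mathrm dt/\varphi(t)<\infty$, and $h_k=2^{-k}$. We shall cut an interval $(0,T]$ into stages which accumulate at $0$. During the $k$-th stage the noise will amplify a perturbation of size $h_{k+1}$ to one of size $h_k$. Convergence of the integral is what makes the total duration finite.

Let $\psi$ be the continuous function which vanishes outside $[0,1]$, equals $1$ on $[\frac14,\frac34]$ and is affine in between. Given integers $n_k$, put
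\[
T_k=\sum_{j\ge k}n_jh_j,\qquad
\psi_{k,i}(s)=\psi\Big(\frac{s-T_{k+1}}{h_k}-i\Big),\qquad0\le i<n_k .
\]
The $k$-th stage is $(T_{k+1},T_k]$, so stage $k+1$ precedes stage $k$.

\begin{lemma}\label{l:stages}
There are $k_0$ and, for $k\ge k_0$, integers $n_k$ and finite rank orthogonal projections $Q_k$ of $U$ with the following properties. We have $T_{k_0}\le1$ and $\sup_kn_k\varphi(h_k)<\infty$. Almost surely, the variables $\xi_{k,i}=Q_k\int\psi_{k,i}\dd L$ satisfy
\[
\sum_{i<n_k}|\xi_{k,i}|^p\ge4^p\quad\text{for all sufficiently large }k .
\]
\end{lemma}

\begin{proof}
Since $\varphi$ is increasing, $\sum_k1/m(h_k)<\infty$. By \eqref{phi},
\[
\frac{k}{m(h_k)}\le C\sum_{k/2\le j\le k}\frac1{m(h_j)}\longrightarrow0,
\]
that is, $kh_k=o(\varphi(h_k))$.

For fixed $k$, the integrals $\int\psi_{k,i}\dd L$ are independent, with a common law which does not depend on the choice of the $n_j$. By Jensen's inequality their $p$-th moment is at least $\varphi(h_k/2)\ge4c\varphi(h_k)$, where $c>0$. Choose $Q_k$ so that $\E|\xi_{k,i}|^p\ge2c\varphi(h_k)$. We also have $\E|\xi_{k,i}|^2\le Ch_k$, and
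\[
x^p\le\min(x^p,1/k)+k^{2/p-1}x^2\le\min(x^p,1/k)+kx^2,\qquad x\ge0 .
\]
Hence $\E\min(|\xi_{k,i}|^p,1/k)\ge c\varphi(h_k)$ for large $k$.

Take $n_k=\lceil2\cdot4^p/(c\varphi(h_k))\rceil$. Then $n_k\varphi(h_k)$ is bounded and $\sum n_kh_k<\infty$, which fixes $k_0$. The sum $\sum_i\min(|\xi_{k,i}|^p,1/k)$ has independent terms in $[0,1/k]$ and mean $\mu_k\ge2\cdot4^p$. By Chernoff's inequality, it is less than $\mu_k/2$ with probability at most $e^{-k\mu_k/8}\le e^{-k}$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
\textbf{Step 1. The coefficients.} A subspace of codimension $d$ in $\ell_p^{n(d+1)}$ contains $n$ disjointly supported non-zero vectors. Also, every space $\ell_p^n(\ell_2^d)$ embeds with distortion at most $2$ into some $\ell_p^{n'}$, because $\ell_2^d$ embeds isometrically into $L^p$. So there is $\lambda$ such that every subspace of finite codimension in $E$ contains $\lambda$-isomorphic copies of all the spaces $\ell_p^n(\ell_2^d)$.

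Fix a unit vector $e\in E$. Mazur's construction of basic sequences \cite[Section 1.5]{AK} now provides subspaces $V_k$, $k\ge k_0$, and isomorphisms
\[
j_k:\ell_p^{n_k}(Q_kU)\to V_k,\qquad\|y\|\le\|j_ky\|\le\lambda\|y\|,
\]
such that $\R e,V_{k_0},V_{k_0+1},\dots$ is a Schauder decomposition of its closed span $X$. For $x=\tau e+\sum x_k\in X$, with $x_k\in V_k$, put $\tau(x)=\tau$ and $q_k(x)=\|x_k\|$. These functions have a common Lipschitz constant. Extend them to $E$ with the same constant, keeping $q_k\ge0$. Define
\[
\Psi_k(s)z=j_k\big((\psi_{k,i}(s)Q_kz)_{i<n_k}\big),\qquad F(x)=e,\qquad
G(x)=\sum_{k\ge k_0}\min\big(q_{k+1}(x),h_k\big)\Psi_k(\tau(x)).
\]
The function $\Psi_k$ is bounded by $\lambda$, has Lipschitz constant at most $4\lambda/h_k$, and vanishes outside $(T_{k+1},T_k)$. So at most one term of the series is non-zero at any point. The function $(s,x)\mapsto\sum_k\min(q_{k+1}(x),h_k)\Psi_k(s)$ is therefore bounded and uniformly Lipschitz in each variable. Hence $G$ is bounded and Lipschitz. Since $q_k(te)=0$, the process $u(t)=te$ is a solution.

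\textbf{Step 2. A second solution.} Let $Y_k(t)=\int_0^t\Psi_k\dd L\in V_k$ and $R_k=\|Y_k(1)\|$. By Lemma \ref{l:stages}, almost surely $R_k\ge2$ for all large $k$. Put
\[
a_k=\inf_{j\ge k}\,h_jR_{k+1}R_{k+2}\cdots R_j,\qquad
\tilde u(t)=te+\sum_{k\ge k_0}a_kY_k(t),
\]
where an empty product equals $1$. Then $a_k$ is measurable with respect to the noise up to time $T_{k+1}$, and
\begin{equation}\label{recursion}
a_k=\min(a_{k+1}R_{k+1},h_k).
\end{equation}
Moreover, almost surely $a_k=h_k$ for all large $k$.

The function $1_{(t,t+r]}\psi_{k,i}$ is the average over $b\in(0,1)$ of the indicators of its level sets $\{\,\cdot>b\}$. These are intervals of length at most $r\wedge h_k$. By convexity, $\E|\int_t^{t+r}\psi_{k,i}\dd L|^p\le\varphi(r\wedge h_k)$. Together with \eqref{levy} and \eqref{phi}, this gives
\begin{gather*}
\E\sup_t\|Y_k(t)\|^p\le Cn_k\varphi(h_k)\le C,\\
\E\|Y_k(t+r)-Y_k(t)\|^p\le C(r/h_k+2)\varphi(r\wedge h_k)\le Ch_k^{\theta-1}r^\theta\qquad(r\le1).
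\end{gather*}
Since $a_k\le h_k$, the series defining $\tilde u$ converges uniformly almost surely, and $\E\|\tilde u(t+r)-\tilde u(t)\|^p\le Cr^\theta$. Thus $\tilde u$ is adapted and c\`adl\`ag, and $\|\tilde u\|_*<\infty$ because $\theta>\frac12$.

For $s\in(T_{k+1},T_k]$ we have $\tau(\tilde u(s-))=s$ and $q_{k+1}(\tilde u(s-))=a_{k+1}R_{k+1}$. By \eqref{recursion}, $G(\tilde u(s-))=a_k\Psi_k(s)$ on this interval, and $G(\tilde u(s-))=0$ for $s>T_{k_0}$. Consequently
\[
\int_0^tG(\tilde u(s-))\dd L^\eps(s)=\sum_ka_k\int_0^t\Psi_k\dd L^\eps .
\]
Each integral on the right converges to $Y_k(t)$ in $L^p(\Omega)$. By Jensen's inequality its $p$-th moment is bounded uniformly in $k$ and $\eps$. So the sum converges to $\tilde u(t)-te$, and $\tilde u$ is a solution. Finally, $a_kR_k>0$ for large $k$, so that $\tilde u(1)\ne e=u(1)$ almost surely.
\end{proof}

\section{Extension to stochastic flows}\label{s:flow}

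Throughout this section $p=1$. Since Theorem \ref{t:main}(i) then puts no geometric condition on the space, its proof can be run in a space of functions of the initial point.

\begin{proof}[Proof of Theorem \ref{t:flow}(i)]
The equation driven by $L^\eps$ can be solved pathwise. By Gronwall's lemma between the finitely many jumps, its solution $u^\eps(\cdot,x)$ is Lipschitz in $x$ for the uniform norm.

Let $B$ be a ball in $E$ and $\mathbf E=C_b(B;E)$. Acting pointwise, $F$ and $G$ define Lipschitz maps $\mathbf E\to\mathbf E$ and $\mathbf E\to\mathcal L(U,\mathbf E)$. The semigroup $S$ also acts on $\mathbf E$. It is norm differentiable for $t>0$ and satisfies \eqref{analytic}. The process $t\mapsto u^\eps(t,\cdot)$ solves the resulting equation in $\mathbf E$, with the identity map of $B$ as initial value. It lies in the smallest closed subspace which contains that map and is invariant under $S(t)$, $F$ and $G(\cdot)z$ for $t>0$ and $z\in U$. This subspace is separable and, like any Banach space, has martingale type $1$.

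The semigroup need not be strongly continuous at $0$ on this subspace. However, strong continuity was used above only to obtain right continuous paths. The estimates in Sections \ref{s:conv}--\ref{s:wp} use only \eqref{analytic}, and the left limits of $u^\eps$ exist in $\mathbf E$ because $S$ is norm continuous for $t>0$. So the proof of \eqref{cauchy} applies, and yields
\[
\lim_{\eps,\eps'\to0}\E\sup_{t\le1}\sup_{x\in B}\|u^\eps(t,x)-u^{\eps'}(t,x)\|=0 .
\]
The double supremum is measurable, since it may be taken over a countable set. By a diagonal argument, some sequence $u^{\eps_n}$ converges almost surely, uniformly on $[0,1]\times B$ for every ball $B$. The limit is continuous in $x$ for the uniform norm. For each $x$ it is the solution constructed in Section \ref{s:wp}.
\end{proof}

For the converse we use the stages of Lemma \ref{l:stages} again. This time the initial condition stores the directions of the future increments of the noise.

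\begin{proof}[Proof of Theorem \ref{t:flow}(ii)]
Let $E\cong\ell^2$ be the Hilbert space of triples $x=(\tau,a,y)$, where $\tau\in\R$, $a=(a_k)_{k\ge k_0}\in\ell^2$, and $y=(y_{k,i})$ is a square summable family with $y_{k,i}\in Q_kU$, $i<n_k$. Let $e_k$ be the unit vector of the coordinate $a_k$, and let $\pi$ be the nearest point projection of $U$ onto its unit ball. Put $F(x)=(1,0,0)$ and
\[
G(x)z=\sum_{k,i}\min(a_{k+1}^+,h_k)\,\psi_{k,i}(\tau)\,\big\langle\pi(y_{k,i}/h_k),z\big\rangle\,e_k .
\]
At most one term is non-zero for each $\tau$. As in Section \ref{s:non}, $G$ is bounded and Lipschitz. By the Hilbert space theory \cite{PZ}, the equation has a unique solution for each $x$.

Choose countable dense subsets of the unit balls of the spaces $Q_kU$. For $n\ge k_0$ and vectors $b_{k,i}$ in these subsets, let $y^n_{k,i}=h_kb_{k,i}$ if $k\le n$ and $y^n_{k,i}=0$ otherwise. Consider the initial points
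\[
x_n=(0,0,y^n)+h_{n+1}e_{n+1},\qquad x_n'=(0,0,y^n).
\]
All such points form a countable deterministic set. From $x_n'$, every coordinate $a_k$ remains zero. From $x_n$, the coordinate $a_{n+1}$ stays equal to $h_{n+1}$. For $k\le n$ the coordinate $a_k$ moves only during stage $k$, when $a_{k+1}$ is already constant. Hence
\[
a_k(1)=\min\big(a_{k+1}(1)^+,h_k\big)\sum_i\langle b_{k,i},\xi_{k,i}\rangle,\qquad k\le n .
\]
For any version of $u$, these formulas hold simultaneously on the whole countable set, outside one null set.

Fix $\omega$ outside this null set, such that $\sum_i|\xi_{k,i}|\ge4$ for all $k\ge k_1=k_1(\omega)$. Choose the $b_{k,i}$ with $\langle b_{k,i},\xi_{k,i}(\omega)\rangle\ge\frac12|\xi_{k,i}(\omega)|$. Since $\sum_kn_kh_k^2<\infty$, the sequences $x_n$ and $x_n'$ converge to the same point of $E$. For the solution starting at $x_n$, downward induction gives $a_k(1)\ge h_k$ whenever $k_1\le k\le n$. Therefore
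\[
\|u(1,x_n)-u(1,x_n')\|\ge h_{k_1}\quad\text{for all }n\ge k_1,
\]
and $u(1,\cdot)$ is discontinuous at the common limit.
\end{proof}

\section{Final comments}\label{s:final}

Theorem \ref{t:main}(i) does not extend to all contraction semigroups. For that class, the condition \eqref{classical} which comes from \cite{BH,ZBH} is already necessary for the linear equation.

\begin{proposition}
Let $U=\R$ and let $S$ be the translation group on $E=L^p(\R)$. Suppose that $w_f^\eps=\int_0^1S(1-s)f\dd L^\eps(s)$ converges in probability as $\eps\to0$, for every $f\in E$. Then \eqref{classical} holds.
\end{proposition}

\begin{proof}
Let $\eps$ run through a sequence tending to $0$. The maps $f\mapsto w_f^\eps$ are continuous from $E$ to $L^0(\Omega;E)$. By the Banach--Steinhaus theorem there is $R$ such that $\PP(\|w_f^\eps\|>R)\le\frac12$ for all these $\eps$ and all $f$ with $\|f\|\le1$.

Take $f=h^{-1/p}1_{[0,h]}$ and let $h\to0$, with $\eps$ fixed. The translates of $f$ produced by the finitely many jumps eventually have disjoint supports. The compensator term is bounded pointwise by $C_\eps h^{1-1/p}$, so its norm on the union of these supports tends to $0$. Hence $\liminf_{h\to0}\|w_f^\eps\|^p\ge\sum_{s\le1}|\Delta L^\eps(s)|^p$. By Fatou's lemma this sum is at most $R^p$ with probability at least $\frac12$. Letting $\eps\to0$, we see that $\sum_{s\le1}|\Delta L(s)|^p$ is finite with positive probability. This is equivalent to \eqref{classical}.
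\end{proof}

Two restrictions remain in our results. When $p=1$ we have excluded noise of Blumenthal--Getoor index $2$. Also, uniqueness is proved among processes with $\|u\|_*<\infty$. Both solutions in Theorem \ref{t:main}(ii) belong to this class, so the test is exact for it. We do not know whether Theorem \ref{t:main}(i) remains true without these restrictions.

\appendix
\section{The test in terms of the L\'evy measure}\label{s:app}

\begin{lemma}
Let $\mu(\eps)=\int_U\min\big(|z|^p,\eps^{p-2}|z|^2\big)\,\nu(\mathrm dz)$. There are $c,C>0$ such that
\[
c\,t\,\mu(t^{1/2})\le\varphi(t)\le C\,t\,\mu(t^{1/p}),\qquad0<t\le1 .
\]
Consequently, \eqref{test} holds if and only if $\int_0^1\frac{\mathrm d\eps}{\eps\mu(\eps)}=\infty$.
\end{lemma}

\begin{proof}
By \eqref{levy} and the Burkholder--Davis--Gundy inequalities in $U$, the function $\varphi(t)$ is comparable to $\E(\sum_{s\le t}|\Delta L(s)|^2)^{p/2}$. This expectation is a constant multiple of
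\[
\int_0^\infty\big(1-e^{-t\Lambda(\lambda)}\big)\lambda^{-1-p/2}\dd\lambda,
\qquad\text{where }\Lambda(\lambda)=\int_U\big(1-e^{-\lambda|z|^2}\big)\,\nu(\mathrm dz)\le C\lambda .
\]
By Fubini's theorem, $\int_0^R\Lambda(\lambda)\lambda^{-1-p/2}\dd\lambda$ is comparable to $\mu(R^{-1/2})$. For the lower bound, integrate only up to $R=1/t$. On this range $t\Lambda\le C$, and so $1-e^{-t\Lambda}\ge ct\Lambda$. For the upper bound, split the integral at $R=t^{-2/p}$. This gives $Ct\mu(t^{1/p})+Ct$, and $\mu\ge\mu(1)>0$ on $(0,1]$. The last assertion follows from the substitutions $\eps=t^{1/2}$ and $\eps=t^{1/p}$.
\end{proof}

For the measures $|z|^{-1-\alpha}\log^b(e/|z|)\dd z$ of the Introduction, $\mu$ is bounded if $\alpha<p$, and grows at least like a positive power of $1/\eps$ if $\alpha>p$. If $\alpha=p$, then as $\eps\to0$ it is comparable to $\log^{b+1}(1/\eps)$, to $\log\log(1/\eps)$ or to $1$, according as $b>-1$, $b=-1$ or $b<-1$. This gives the criterion stated there.

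\end{document}
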